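\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Z{\mathbf{Z}}
\def\G{\mathbf{G}}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\let\ms\mathscr
\let\mf\mathfrak
\let\wt\widetilde
\let\ol\overline

\title{A short proof of bigness in compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden and Wiles showed that if the members of a compatible system of $\ell$-adic representations stay absolutely
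irreducible on open subgroups, then the residual images are big for a set of primes of density one. Their proof rests
on Larsen's maximality theorem. We give a short direct proof, which uses neither that theorem, nor buildings, nor any
classification of finite groups. For coefficients in a number field it applies to all places over a density one set of
primes, and not only to the split ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a finite dimensional vector space over a finite field $k$ of characteristic $\ell$. Clozel, Harris and
Taylor \cite[Def.~2.5.1]{CHT} singled out a class of subgroups $\Delta \subset \GL(V)$, called \emph{big}. In the
formulation of \cite{SW}, the requirements are these:
\begin{itemize}
\item[(B1)] Every quotient of $\Delta$ that is an $\ell$-group is trivial.
\item[(B2)] $\Delta$ acts absolutely irreducibly on $V$.
\item[(B3)] The group $H^1(\Delta, \ad^{\circ} V)$ vanishes.
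\item[(B4)] If $W \subset \ad V$ is an irreducible $\Delta$-submodule, then some $g \in \Delta$ has a simple eigenvalue
$\alpha \in k$ whose spectral projector $p$ satisfies $pWp \ne 0$.
\end{itemize}

The modularity lifting theorems of \cite{CHT} apply to Galois representations with big residual image. Snowden and
Wiles \cite[Thm.~1.1]{SW} proved that this hypothesis is usually satisfied in a compatible system. The purpose of this
paper is to give a simpler proof of their theorem:

\begin{theorem}
\label{mainthm}
Let $\rho_{\ell} : G_F \to \GL_n(\Q_{\ell})$, for $\ell \in L$, be a compatible system of continuous representations,
where $F$ is a number field and $L$ is a set of primes of density one. Suppose that every open subgroup of $G_F$ acts
absolutely irreducibly in every $\rho_{\ell}$. Then the primes $\ell \in L$ for which $\ol{\rho}_{\ell}(G_F)$ is big
have density one.
\end{theorem}

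Compatible systems are defined in \S\ref{s:compsys}, as in \cite{SW}. The general form of the theorem
\cite[Thm.~8.1]{SW} allows any group with Frobenii in place of $G_F$ and coefficients in a Galois number field $E$. It
yields a set of split primes of density $1/[E:\Q]$, and its authors expected that density one should be possible. Our
Theorem~\ref{general} contains the general form and confirms this expectation.

The proof in \cite{SW} starts from Larsen's theorem \cite{Lar} that, for a density one set of $\ell$, the image of
$\rho_{\ell}$ is close to a hyperspecial subgroup. That theorem relies on the work of Larsen and Pink \cite{LP}, on
Bruhat--Tits theory and on the classification of finite simple groups. White's extension to $m$-bigness \cite{Whi}
follows the same route. So do the theorems on residual irreducibility of Patrikis, Snowden and Wiles \cite{PSW} and of
B\"ockle and Hui \cite{BH}, which do not assume irreducibility on open subgroups. Barnet-Lamb \cite{BL} gives a group
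theoretic criterion for bigness, again using the classification.

The point of the present proof is that there is no need to determine the image of $\rho_{\ell}$ or of
$\ol{\rho}_{\ell}$. Conditions (B2) and (B4) concern invariant subspaces of $V$ and $\ad V$, and such a subspace, once
stable under a matrix $g$, is stable under a whole diagonalizable group $D(g)$. We use no result from the papers just
cited. Beyond the basic theory of reductive groups and $\ell$-adic Lie groups, the inputs are the theorems of
Chebotarev and \L o\'s and the four textbook facts stated at the start of \S\ref{s:tori}.

\subsection{Outline of proof}

There are three steps.
\begin{enumerate}
\item For large $\ell$, condition (B2) implies (B1) and (B3). The reason is that the trace of a semi-simple element
cannot be deformed, and such elements are plentiful (\S\ref{s:coh}).
\item Let $G$ be the connected $\ell$-adic monodromy group, with the scalars added. Suppose that each type of maximal
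torus of $G$ occurs as $D(g)$ for an element $g$ of the image whose eigenvalue ratios do not collide modulo $\ell$. A
count of roots shows that the tori $D(\ol{g})$ generate a reductive group with the same root datum as $G$. Conditions
(B2) and (B4) follow (\S\S\ref{s:tori}--\ref{s:replete}).
\item The supposition in (2) holds for a density one set of $\ell$. This uses only that the splitting fields of the
Frobenius polynomials have bounded degree (\S\ref{s:compsys}).
\end{enumerate}

Several ideas are borrowed. Producing maximal tori of prescribed type from Frobenius polynomials and Chebotarev's
theorem is the strategy of \cite{LP} and \cite{Lar}, and grows out of Serre's Frobenius tori. Our genericity condition
on eigenvalues is a variant of the $\Gamma$-regularity of \cite{LP}. The use of a highest weight line in (B4) comes
from \cite[\S 5]{SW}. Other sources are noted where they arise. The savings come from working with the group generated
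by the $D(\ol{g})$ instead of the residual image, and from the short arguments for (1) and (3).

\subsection{Notation and conventions}

Density means Dirichlet density. We write $G_k$ for the absolute Galois group of a field $k$, $\ad V$ for $\End(V)$ and
$\ad^{\circ} V$ for its trace zero part. A bar over a field denotes algebraic closure, and $\ol{\Z}_{\ell}$ is the ring
of integers of $\ol{\Q}_{\ell}$. Other bars denote reduction; $\ol{\rho}$ is taken up to semi-simplification. A
\emph{Frobenius lift} is any element of $G_{\Q_{\ell}}$ that induces $x \mapsto x^{\ell}$ on $\ol{\F}_{\ell}$.

Algebraic groups over fields are smooth, and reductive groups are connected. Maximal tori are defined over the ground
field. We write $X(T)$ for the geometric character group of a torus $T$. A torus over $\Q_{\ell}$ is \emph{unramified}
if inertia acts trivially on $X(T)$. For such a torus, or a torus over $\F_{\ell}$, we let $\chi_T$ be the
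characteristic polynomial of the finite order automorphism of $X(T)$ given by Frobenius. Finally, ``$\ell$ is large
compared to $n$'' means that $\ell$ exceeds a bound depending only on $n$.

\section{Cohomology of irreducible groups}
\label{s:coh}

In this section $k$ is a finite field of characteristic $\ell$ and $\Delta \subset \GL_n(k)$ is an absolutely
irreducible subgroup. By Burnside's theorem, this means that $\Delta$ spans $M_n(k)$. Our goal is the following:

\begin{proposition}
\label{coh}
If $\ell$ is large compared to $n$ then $H^1(\Delta, M_n(k))=0$, and $\Delta$ satisfies \textup{(B1)} and
\textup{(B3)}.
\end{proposition}

The statement is known by deeper methods, which also give good bounds on $\ell$; see \cite{Nor,Gur,GHTT}. The proof
below combines Carayol's argument that traces detect deformations \cite{Cara} with a passage to characteristic zero in
the spirit of \cite{HP}. Spanning by semi-simple elements is familiar from the theory of adequate subgroups
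\cite{GHTT}. We need one lemma.

\begin{lemma}
\label{translate}
Let $g_1, \ldots, g_m \in \Delta$. If $\ell$ is large compared to $n$ and $m$, there is an $h \in \Delta$ such that all
the $hg_i$ are semi-simple.
\end{lemma}

\begin{proof}
Consider first the same assertion for an irreducible subgroup $\Delta$ of $\GL_n(\C)$. Its Zariski closure $C$ has
reductive identity component, and so has a Zariski dense compact subgroup. The semi-simple elements of $C$ are
therefore dense. They form a constructible set, so they contain a dense open set $\Omega$. The dense open set
$\bigcap_i \Omega g_i^{-1}$ meets $\Delta$, and any $h$ in the intersection will do.

Now suppose that, for fixed $n$ and $m$, there is a sequence of counterexamples with $\ell \to \infty$. A non-principal
ultraproduct of the fields has characteristic zero and cardinality at most that of $\C$, so it embeds in $\C$. Spanning
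$M_n$ is a first order property of a group of matrices. Semi-simplicity is a first order property of a matrix: it says
that a monic separable polynomial of degree at most $n$ annihilates it. By \L o\'s's theorem the ultraproduct of the
counterexamples is a counterexample in $\GL_n(\C)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coh}]
A cocycle $c : \Delta \to M_n(k)$ defines a homomorphism $g \mapsto \wt{g}=(1+\epsilon c(g))g$ into
$\GL_n(k[\epsilon])$, where $\epsilon^2=0$. If $g$ is semi-simple then its order is prime to $\ell$, so $c$ is a
coboundary on $\langle g \rangle$. Then $\wt{g}$ is conjugate to $g$, and $\tr \wt{g} \in k$.

Let $B$ be the $k$-algebra spanned by all the $\wt{g}$. It is spanned by some $\wt{g}_1, \ldots, \wt{g}_m$ with
$m=2n^2$. Take $h$ as in the lemma. The elements $\wt{h}\wt{g}_i$ span $\wt{h}B=B$, and so $\tr(B) \subset k$.

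Reduction modulo $\epsilon$ maps $B$ onto $M_n(k)$. If $\epsilon x$ lies in the kernel, then $\epsilon xy \in B$ for
all $y \in M_n(k)$. Hence $\tr(xy)=0$ for all $y$, and $x=0$. Thus $B \to M_n(k)$ is an isomorphism. Its inverse has
the form $y \mapsto y+\epsilon \delta(y)$ for a $k$-linear derivation $\delta$ of $M_n(k)$. Such a derivation is inner,
say $\delta(y)=zy-yz$, and then $c(g)=z-gzg^{-1}$ is a coboundary.

For $\ell>n$ we have $M_n(k)=k \oplus \ad^{\circ}(k^n)$. The second summand gives (B3). The first gives
$\Hom(\Delta, k)=0$, which is (B1).
\end{proof}

\section{Background on reductive groups}
\label{s:tori}

We quote four standard facts.
\begin{itemize}
\item[(F1)] (Lang; see \cite[\S 3.3]{Cart}.) Let $T$ be a maximal torus of a reductive group over $\F_{\ell}$, with
Weyl group $\ms{W}$, and let $\theta$ be the action of Frobenius on $X(T)$. Up to isomorphism, the character groups of
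the maximal tori, with their Frobenius actions, are exactly the pairs $(X(T), u\theta)$ with $u \in \ms{W}$.
\item[(F2)] (Chevalley; see \cite[\S 2.4]{Cart}.) The $\ms{W}$-invariant polynomials on $X(T) \otimes \C$ are freely
generated by $r=\dim T$ homogeneous elements. If these have degrees $d_i$ then $\sum (d_i-1)$ is the number of positive
roots.
\item[(F3)] (Kneser; see \cite[Thm.~6.5]{PR}.) An anisotropic, simply connected, absolutely almost simple group over a
finite extension of $\Q_{\ell}$ is the norm one group $\SL_1(\ms{A})$ of a central division algebra $\ms{A}$.
\item[(F4)] A quasi-split reductive group over $\Q_{\ell}$ that splits over an unramified extension extends to a
reductive group over $\Z_{\ell}$, and every maximal torus of the special fiber lifts to $\Z_{\ell}$. (The model is the
split one, twisted by a pinned automorphism. Tori lift by Hensel's lemma, as the scheme of maximal tori is smooth
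\cite[Thm.~3.2.6]{Con}.)
\end{itemize}

For a reductive group $G$ of absolute rank $r$ with root system $\Phi$, put $b(G)=r+\frac{1}{2}\#\Phi$. We show how to
read this number from the maximal tori. The first result and its proof are due to Springer \cite[\S 6]{Spr}.

\begin{proposition}
\label{count}
Let $M/\F_{\ell}$ be reductive. The least common multiple of the $\chi_T$, over the maximal tori $T$ of $M$, has degree
$b(M)$.
\end{proposition}

\begin{proof}
Use the notation of (F1) and (F2), and put $Y=X(T) \otimes \C$. As $\theta$ has finite order and normalizes $\ms{W}$,
we may choose the generating invariants $f_i$ so that $f_i \circ \theta=\epsilon_i f_i$ with
$\epsilon_i \in \C^{\times}$. Let $\zeta \in \C^{\times}$. A point $y \in Y$ lies in $\bigcup_u \ker(u\theta-\zeta)$
exactly when $\theta y$ and $\zeta y$ are in one $\ms{W}$-orbit, that is, when $(\epsilon_i-\zeta^{d_i})f_i(y)=0$ for
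all $i$. The map $(f_i) : Y \to \C^r$ is finite and surjective, so
\[
\max_{u \in \ms{W}} \dim \ker(u\theta-\zeta)=\#\{ i \mid \zeta^{d_i}=\epsilon_i \}.
\]
The least common multiple is thus $\prod (x^{d_i}-\epsilon_i)$, of degree $\sum d_i=b(M)$.
\end{proof}

The next result detects quasi-split groups by comparing ramified with unramified tori, an idea from \cite{LP}.

\begin{proposition}
\label{quasisplit}
Let $G/\Q_{\ell}$ be reductive. Suppose that for each maximal torus $T$ and each Frobenius lift $\tau$ there are an
unramified maximal torus $T'$ and a $\tau$-equivariant isomorphism $X(T) \cong X(T')$. Then $G$ is quasi-split, and the
least common multiple of the $\chi_T$, over the unramified maximal tori $T$ of $G$, has degree at least $b(G)$.
\end{proposition}

\begin{proof}
Since $G$ has an unramified maximal torus, it splits over an unramified extension. The second assertion therefore
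follows from the first, by (F4) and Proposition~\ref{count}.

Let $S$ be a maximal split torus of $G$. For unramified $T'$, the rank of $X(T')^{\tau}$ is the dimension of the split
part of $T'$. The hypothesis thus gives
\begin{equation}
\label{rankbound}
\rk X(T)^{\tau} \le \dim S \qquad \text{for all $T$ and $\tau$.}
\end{equation}
Suppose $G$ is not quasi-split. Then the derived group of the centralizer of $S$ is non-trivial and anisotropic, and it
splits over any field that splits $G$. By (F3), its simply connected cover has a factor
$\Res_{K'/\Q_{\ell}} \SL_1(\ms{A})$, with $K'/\Q_{\ell}$ unramified and $\ms{A}$ of degree $e>1$ over $K'$. The field
$K'(\ell^{1/e})$ has degree $e$ over $K'$, so it embeds in $\ms{A}$. Hence this factor contains the norm one torus
$T_1$ of $\Q_{\ell}(\ell^{1/e})/\Q_{\ell}$.

The last extension is totally ramified, so some Frobenius lift $\tau$ fixes $\ell^{1/e}$. Now $X(T_1)$ is the
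permutation module on the roots of $x^e-\ell$, modulo the sum of the basis vectors, so $X(T_1)^{\tau} \ne 0$. The map
$S \times T_1 \to G$ has finite kernel. A maximal torus $T$ containing its image therefore violates
\eqref{rankbound}.
\end{proof}

We also record a well-known fact about highest weight modules.

\begin{proposition}
\label{weyl}
Let $G$ and $M$ be reductive groups over $\ol{\Q}_{\ell}$ and $\ol{\F}_{\ell}$ with the same root datum, of rank $r$.
Suppose the irreducible $G$-module of highest weight $\lambda$ has dimension $n$. If $\ell$ is large compared to $n$
and $r$, then the irreducible $M$-module of highest weight $\lambda$ also has dimension $n$.
\end{proposition}

\begin{proof}
We may pass to the simply connected covers of the derived groups. Since
$0 \le \langle \lambda, \alpha^{\vee} \rangle<n$ for each simple root $\alpha$, there are finitely many possibilities
for the root system and $\lambda$. For each, the characteristic zero module has a $\Z$-form stable under the Chevalley
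group scheme. By Burnside's theorem, the ring generated by a Chevalley basis of the Lie algebra has finite index in the
endomorphism ring of this lattice. If $\ell$ does not divide the index, the reduction is absolutely irreducible.
\end{proof}

\section{Patterns and their tori}
\label{s:patterns}

From now on we fix $n$ and a number field $E$, with ring of integers $\ms{O}_E$. Primes $\ell$ are assumed unramified
in $E$, and for each we fix an embedding $\ol{\Q} \subset \ol{\Q}_{\ell}$. Let $k$ be $\Q$, $\Q_{\ell}$ or $\F_{\ell}$,
and put $E_k=\ms{O}_E \otimes k$. In each case the $k$-algebra maps $E_k \to \ol{k}$ are indexed by
$\Sigma=\Hom(E, \ol{\Q})$. For Theorem~\ref{mainthm} one can take $E=\Q$ and ignore the index $\sigma \in \Sigma$
throughout.

\subsection{Patterns}

Put $I_{\sigma}=\{\sigma\} \times \{1, \ldots, n\}$ and $I=\bigcup I_{\sigma}$, and let $d=\#I=n[E:\Q]$. Let
$P \in E_k[x]$ be monic of degree $n$ with invertible constant term. A \emph{listing} of $P$ is a tuple
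$a=(a_i)_{i \in I}$ in $\ol{k}^{\times}$ with $\sigma P=\prod_{i \in I_{\sigma}}(x-a_i)$ for all $\sigma$. It defines an
equivalence relation $R(a)$ on $J=\bigcup I_{\sigma} \times I_{\sigma}$ by
\[
(i,j) \sim (i',j') \iff a_i/a_j=a_{i'}/a_{j'}.
\]
A \emph{pattern} is a pair $(R, \pi)$, where $R$ is an equivalence relation on $J$ and $\pi$ is a permutation of $I$.
There are finitely many patterns. For $\tau \in G_k$, we say that $(P, \tau)$ \emph{has pattern} $(R, \pi)$ if there is
a listing $a$ with
\begin{equation}
\label{pattern}
R(a)=R, \qquad \pi(I_{\sigma})=I_{\tau\sigma}, \qquad \tau(a_i)=a_{\pi(i)}
\end{equation}
for all $\sigma$ and $i$. Every pair $(P, \tau)$ has at least one pattern. We apply these terms to an element of
$\GL_n(E_k)$ through its characteristic polynomial.

\subsection{The group $D(g)$}

Regard $V=E_k^n$ and $A=M_n(E_k)$ as vector spaces over $k$. Then $V \otimes \ol{k}=\bigoplus V_{\sigma}$ and
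$A \otimes \ol{k}=\bigoplus \ad V_{\sigma}$, where $\dim V_{\sigma}=n$. The group $\prod \GL(V_{\sigma})$ acts on
$A \otimes \ol{k}$ by conjugation.

For $g \in \GL_n(E_k)$, let $D(g)$ be the group of elements of $\prod \GL(V_{\sigma})$ that act by a scalar on each
generalized eigenspace of $g$, both in each $V_{\sigma}$ and in $A \otimes \ol{k}$. It is closed and Galois stable, so
it is an algebraic group over $k$. It contains the semi-simple part of $g$.

Given a listing $a$ of $g$, call a basis $(v_i)_{i \in I}$ of $V \otimes \ol{k}$ \emph{adapted} if, for
$i \in I_{\sigma}$, the vector $v_i$ lies in the generalized $a_i$-eigenspace of $g$ in $V_{\sigma}$. Put $R=R(a)$. In
an adapted basis, $D(g)$ is the diagonal group
\[
D_R=\{ x \in \G_m^I \mid x_i/x_j=x_{i'}/x_{j'} \text{ whenever } (i,j) \sim (i',j') \}.
\]
Let $X_R$ be the quotient of $\bigoplus_{i \in I} \Z e_i$ by the corresponding relations $e_i-e_j=e_{i'}-e_{j'}$. If
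$X_R$ is torsion free then $D_R$ is a split torus over $\Z$ with character group $X_R$. Conversely, if $D_R$ is a torus
in characteristic zero then $X_R$ is torsion free.

\begin{lemma}
\label{basic}
Let $g$, $a$ and $R$ be as above.
\begin{enumerate}
\item A $g$-stable subspace of $V_{\sigma}$ or of $A \otimes \ol{k}$ is $D(g)$-stable.
\item Suppose $X_R$ is torsion free, so that $X(D(g))=X_R$. The weights of $D(g)$ on $V_{\sigma}$ are the $e_i$ with
$i \in I_{\sigma}$, and its weight spaces there are the generalized eigenspaces of $g$. If \eqref{pattern} holds then
$\tau e_i=e_{\pi(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $g$-stable subspace is the sum of its intersections with the generalized eigenspaces, which gives (1). The statements
about weights follow from the description of $D(g)$ above. Finally, $\tau$ carries the generalized $a_i$-eigenspace in
$V_{\sigma}$ to the generalized $\tau(a_i)$-eigenspace in $V_{\tau\sigma}$.
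\end{proof}

\subsection{Reduction}

We now reserve $V$, $V_{\sigma}$ and $A$ for $k=\Q_{\ell}$, and write $\ol{V}$, $\ol{V}_{\sigma}$ and $\ol{A}$ when
$k=\F_{\ell}$. Let $\Lambda$ be the lattice $(\ms{O}_E \otimes \ol{\Z}_{\ell})^n$ in $V \otimes \ol{\Q}_{\ell}$. An
element $g \in \GL_n(\ms{O}_E \otimes \Z_{\ell})$ \emph{reduces well} if $R(\ol{a})=R(a)$ for one, and hence every,
listing $a$ of $g$.

\begin{lemma}
\label{reduction}
Suppose that $g$ reduces well and that $D(g)$ is a torus.
\begin{enumerate}
\item $D(g)$ is unramified. The group $D(\ol{g})$ is a torus with the same character group and Frobenius action, and
its weights on $\ol{V}_{\sigma}$ are those of $D(g)$ on $V_{\sigma}$.
\item $\Lambda$ has a basis adapted to $g$ whose reduction is adapted to $\ol{g}$.
\item Each $\ol{\F}_{\ell}$-point of $D(\ol{g})$ lifts to a point of $D(g)$ in $\GL(\Lambda)$, and each
$\ol{\F}_{\ell}$-point of $\Lie D(\ol{g})$ lifts to a point of $\Lie D(g)$ in $\End(\Lambda)$.
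\end{enumerate}
\end{lemma}

\begin{proof}
Distinct eigenvalues of $g$ on $V_{\sigma}$ have distinct reductions, since $a_i=a_j$ means $(i,j) \sim (i,i)$. Inertia
fixes $\sigma$ and permutes these eigenvalues without changing their reductions, so it fixes them. Now (1) follows from
Lemma~\ref{basic}(2), applied to $a$ and to $\ol{a}$.

As $\ell$ is unramified in $E$, we have $\Lambda=\bigoplus (\Lambda \cap V_{\sigma})$. Distinct eigenvalues on
$V_{\sigma}$ differ by units, so the spectral projectors on $V_{\sigma}$ are polynomials in $g$ over $\ol{\Z}_{\ell}$.
This gives (2). In such a basis both tori are fibers of the split torus $D_R$ over $\ol{\Z}_{\ell}$, which gives (3).
\end{proof}

\section{Bigness for replete groups}
\label{s:replete}

Let $\Delta$ be a closed subgroup of $\GL_n(\ms{O}_E \otimes \Z_{\ell})$. We call $\Delta$ \emph{replete} if all
$\gamma$ in some dense subset of $\Delta$ have the following property: for every Frobenius lift $\tau$, each pattern of
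$(\gamma, \tau)$ is a pattern of $(g, \tau)$ for some $g \in \Delta$ that reduces well. This section is devoted to the
proof of:

\begin{proposition}
\label{local}
Assume that:
\begin{itemize}
\item $\ell$ is large compared to $d$;
\item every open subgroup of $\Delta$ acts irreducibly on every $V_{\sigma}$;
\item $\Delta$ is replete.
\end{itemize}
Then for each place $w \mid \ell$ of $E$, with residue field $k_w$, the image of $\Delta$ in $\GL_n(k_w)$ is big.
\end{proposition}

We keep these assumptions for the rest of the section, and first attach a reductive group to $\Delta$. Put
$K=E \otimes \Q_{\ell}$ and $\mf{g}=\Lie(\Delta)+K \subset A$, where $\Delta$ is viewed as an $\ell$-adic Lie group. The
Lie algebra $\mf{g}$ acts irreducibly on each $V_{\sigma}$. Hence its centralizer in $A$ is $K$, and
$\mf{g}=[\mf{g},\mf{g}] \oplus K$ with $[\mf{g},\mf{g}]$ semi-simple. Since derivations of $[\mf{g},\mf{g}]$ are inner,
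$\mf{g}$ is its own normalizer in $A$.

Let $N$ be the normalizer of $\mf{g}$ in $\Res_{K/\Q_{\ell}} \GL_n$, and let $G$ be its identity component. Then
$\Lie(G)=\mf{g}$, so $G$ acts irreducibly on each $V_{\sigma}$ and is reductive. Let $r \le d$ be its absolute rank. The
group $K^{\times}\Delta$ lies in $N(\Q_{\ell})$, and is open there because $\Lie(\Delta)+K=\Lie(N)$. By
Lemma~\ref{basic}(1), we have $D(g) \subset N$ for all $g \in N(\Q_{\ell})$.

Let $\ms{S}$ be the set of $g \in \Delta$ that reduce well and for which $D(g)$ is a maximal torus of $G$.

\begin{lemma}
\label{alltori}
For each maximal torus $T$ of $G$ and each Frobenius lift $\tau$, there are an element $g \in \ms{S}$ and a
$\tau$-equivariant isomorphism $X(T) \cong X(D(g))$ that matches the weights of each $V_{\sigma}$, with multiplicities.
\end{lemma}

\begin{proof}
Let $T' \subset T$ be the dense open set on which the distinct weights of $T$ in $A \otimes \ol{\Q}_{\ell}$ take
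distinct values. We claim that $D(t)=T$ for $t \in T'(\Q_{\ell})$. The eigenspaces of $t$, in $V_{\sigma}$ and in
$A \otimes \ol{\Q}_{\ell}$, are the weight spaces of $T$, so $T \subset D(t)$. Conversely, a point $x$ of the
commutative group $D(t)$ centralizes $T$ and normalizes $\mf{g}$, so it scales each root space of $\mf{g}$. After
multiplying $x$ by a point of $T$, we may assume that it acts trivially on the simple root spaces. As it fixes
$\Lie(T)$ pointwise, it then acts trivially on the opposite root spaces, and so on $\mf{g}$. By Schur's lemma $x$ lies in
the central torus $\Res_{K/\Q_{\ell}} \G_m$, which is contained in $T$. This proves the claim.

Let $\Omega$ be the set of $G(\Q_{\ell})$-conjugates of elements of $T'(\Q_{\ell})$. It is open in $N(\Q_{\ell})$: no
root takes the value $1$ on $T'$, so the conjugation map $G \times T' \to G$ is a submersion. Also, $\Omega$ has points
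arbitrarily close to $1$, so it meets $K^{\times}\Delta$. As $\Omega$ is stable under multiplication by $K^{\times}$, it
meets $\Delta$. It thus contains an element $\gamma$ as in the definition of repleteness.

Let $t \in T'(\Q_{\ell})$ be conjugate to $\gamma$, and let $(R, \pi)$ be a pattern of $(t, \tau)$. It is a pattern of
$(\gamma, \tau)$, and so of $(g, \tau)$ for some $g \in \Delta$ that reduces well. Both $D(t)=T$ and $D(g)$ are
geometrically isomorphic to $D_R$. Thus $D(g)$ is a torus of dimension $r$ in $N$, and $g \in \ms{S}$. By
Lemma~\ref{basic}(2), the identifications $X(T)=X_R=X(D(g))$ have the required properties.
\end{proof}

For $g \in \ms{S}$ the torus $D(g)$ is unramified, so the lemma shows that Proposition~\ref{quasisplit} applies to $G$.

Let $H \subset \GL(\ol{V})$ be the group generated by the tori $D(\ol{g})$ with $g \in \ms{S}$. By
\cite[Prop.~2.2]{Bor} it is a connected algebraic group over $\F_{\ell}$, and each of its $\ol{\F}_{\ell}$-points is a
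product of points of these tori. Lemma~\ref{basic}(1) gives:
\begin{equation}
\label{stable}
\text{every $\Delta$-stable subspace of $\ol{V}_{\sigma}$ or of $\ol{A} \otimes \ol{\F}_{\ell}$ is $H$-stable.}
\end{equation}

\begin{lemma}
\label{envelope}
The group $H$ is reductive and acts irreducibly on each $\ol{V}_{\sigma}$.
\end{lemma}

\begin{proof}
Let $M$ be the quotient of $H$ by its unipotent radical. Fix $g \in \ms{S}$ with a listing $a$, put $R=R(a)$, and
identify $X(D(g))=X_R=X(D(\ol{g}))$. We compare $M$ with $G$.

\emph{The ranks agree.} The eigenvalues on $V \otimes \ol{\Q}_{\ell}$ of any point of $G$, suitably ordered, form a
point of $D_R$, since its semi-simple part is conjugate into $D(g)$. By Lemma~\ref{reduction}(3), every point of $H$
lifts to a point of $G$ in $\GL(\Lambda)$, so points of $H$ have the same property. A torus in $H_{\ol{\F}_{\ell}}$,
once diagonalized, is therefore covered by finitely many copies of $D_R$, and has dimension at most $r$. Hence all the
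tori generating $H$ are maximal. They map isomorphically onto maximal tori of $M$. Let $\Phi_G, \Phi_M \subset X_R$ be
the roots of $G$ and $M$ relative to $D(g)$ and $D(\ol{g})$.

\emph{We have $\Phi_M \subset \Phi_G$.} Let $\ol{\mf{g}} \subset \ol{A} \otimes \ol{\F}_{\ell}$ be the reduction of
$(\mf{g} \otimes \ol{\Q}_{\ell}) \cap \End(\Lambda)$. In the basis of Lemma~\ref{reduction}(2), the $(i,j)$ matrix entry
vanishes on $\mf{g}$, and hence on $\ol{\mf{g}}$, unless $e_i-e_j \in \Phi_G \cup \{0\}$. So the non-zero weights of
$D(\ol{g})$ on $\ol{\mf{g}}$ lie in $\Phi_G$. The space $\ol{\mf{g}}$ contains $\Lie D(\ol{g})$ by
Lemma~\ref{reduction}(3), and $[\Lie(H), \ol{\mf{g}}] \subset \ol{\mf{g}}$ by \eqref{stable}. Now let
$\alpha \in \Phi_M$. Working over $\ol{\F}_{\ell}$, take a non-zero $x \in \Lie(H)$ of weight $\alpha$, and let
$y \in \Lie D(\ol{g})$ be the derivative of the coroot $\alpha^{\vee}$. Then $2x=[y,x]$ lies in $\ol{\mf{g}}$. As $\ell$
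is odd, $\alpha \in \Phi_G$.

\emph{The root data agree.} By Lemmas~\ref{alltori} and~\ref{reduction}(1), each polynomial $\chi_T$ of an unramified
maximal torus of $G$ is that of a maximal torus of $M$. Propositions~\ref{count} and~\ref{quasisplit} give
$b(M) \ge b(G)$, and so $\Phi_M=\Phi_G$. Let $s$ and $s'$ be the reflections of $X_R$ attached to a root $\alpha$ by $G$
and by $M$. Both permute the finite spanning set $\{e_i\}$, which is the set of weights of $G$ on $V$ and of $M$ on the
semi-simplification of $\ol{V}$. So $ss'$ has finite order. It is also unipotent, being trivial on $\Z\alpha$ and on
$X_R/\Z\alpha$. Thus $s=s'$, and the coroots agree.

Finally, choose positive roots and let $\lambda$ be the highest weight of $V_{\sigma}$. It is also the highest weight
occurring in $\ol{V}_{\sigma}$, so the irreducible $M$-module of highest weight $\lambda$ is a composition factor of the
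$H$-module $\ol{V}_{\sigma}$. By Proposition~\ref{weyl} this factor has dimension $n$, so $\ol{V}_{\sigma}$ is
irreducible. The unipotent radical of $H$ then acts trivially on every $\ol{V}_{\sigma}$, and is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Choose $\sigma$ inducing $w$. It identifies $k_w$ with a subfield $\F_{\ell^m}$ of $\ol{\F}_{\ell}$, and
$\ol{V}_{\sigma}$ with $k_w^n \otimes_{k_w} \ol{\F}_{\ell}$. Lemma~\ref{envelope} and \eqref{stable} give (B2), and
Proposition~\ref{coh} then gives (B1) and (B3).

We turn to (B4). By Proposition~\ref{quasisplit}, $G$ has a Borel subgroup over $\Q_{\ell}$. Let $T$ be a maximal torus
in it and let $\tau$ be a Frobenius lift. The highest weight of $V_{\sigma}$ has multiplicity one and is a vertex of the
convex hull of the weights. It is fixed by $\tau^m$, which fixes both $\sigma$ and the Borel subgroup. By
Lemmas~\ref{alltori} and~\ref{reduction}(1), there are an element $g \in \ms{S}$ and a weight $\lambda$ of $D(\ol{g})$
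on $\ol{V}_{\sigma}$ with the same three properties. The value of $\lambda$ on the semi-simple part of $\ol{g}$ lies in
$k_w$, and by Lemma~\ref{basic}(2) it is a simple eigenvalue of $\ol{g}$ on $k_w^n$. Let $v \in k_w^n$ be an eigenvector
and $p$ the spectral projector. Since $\lambda$ is a vertex, it is the highest weight of $\ol{V}_{\sigma}$ for some
Borel subgroup $B$ of $H_{\ol{\F}_{\ell}}$ containing $D(\ol{g})$. As $\ol{V}_{\sigma}$ is irreducible, $v$ spans its
only $B$-stable line.

Let $W \subset \ad(k_w^n)$ be a non-zero $\Delta$-submodule, and put $W'=W \otimes_{k_w} \ol{\F}_{\ell}$. The common
kernel of the elements of $W'$ is a proper $\Delta$-stable subspace of $\ol{V}_{\sigma}$, hence zero. So $W'v \ne 0$. By
\eqref{stable} the space $W'$ is $B$-stable, and therefore so is $W'v$. By the Lie--Kolchin theorem $W'v$ contains a
$B$-stable line, so it contains $v$. Thus $fv=v$ for some $f \in W'$. This gives $pW'p \ne 0$, and hence $pWp \ne 0$.
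\end{proof}

\section{Repleteness in compatible systems}
\label{s:compsys}

We recall the setting of \cite[\S 7]{SW}. A \emph{group with Frobenii} is a profinite group $\Gamma$ together with a
dense family $\ms{F}$ of elements. The main example is the absolute Galois group of a global field with its Frobenius
elements. Let $L$ be a set of finite places of $E$. Continuous representations $\rho_w : \Gamma \to \GL_n(E_w)$, for
$w \in L$, form a \emph{compatible system} if one can attach to each $\phi \in \ms{F}$ a polynomial
$P_{\phi} \in E[x]$ and a finite set $L_{\phi} \subset L$ so that:
\begin{itemize}
\item $\rho_w(\phi)$ has characteristic polynomial $P_{\phi}$ whenever $w \notin L_{\phi}$;
\item for each finite $L' \subset L$, the $\phi$ with $L_{\phi} \cap L'=\emptyset$ are dense in $\Gamma$.
\end{itemize}
The set $L$ is \emph{full} if it contains all places over a density one set of primes.

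Fix a compatible system with $L$ full, and conjugate each $\rho_w$ so that it has integral values. Let $\ms{P}$ be the
density one set of primes that are unramified in $E$ and have all their places in $L$. For $\ell \in \ms{P}$, the
$\rho_w$ with $w \mid \ell$ combine to give $\rho_{\ell} : \Gamma \to \GL_n(\ms{O}_E \otimes \Z_{\ell})$. Call $\phi$
\emph{good} at $\ell$ if no place of $L_{\phi}$ divides $\ell$. We prove:

\begin{proposition}
\label{density}
The group $\rho_{\ell}(\Gamma)$ is replete for a density one set of $\ell \in \ms{P}$.
\end{proposition}

The proof rests on an elementary lemma. We write $\mu$ for Haar probability measure and $\cl$ for closure.

\begin{lemma}
\label{boundary}
In a profinite group, let $U$ be a union of cosets of open subgroups, each of index at most $c$. Then
$\mu(\cl(U) \setminus U)=0$.
\end{lemma}

\begin{proof}
Put $Z=\cl(U) \setminus U$, a closed set, and let $N$ be an open normal subgroup. A coset of $N$ that meets $Z$ contains
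a point $y \in U$, and $yN' \subset U$ for an open subgroup $N'$ of index at most $c$. The set $y(N \cap N')$ misses $Z$
and fills at least $1/c$ of the coset. Summing over the cosets that meet $Z$, we get $\mu(Z) \le (1-1/c)\mu(ZN)$. As $Z$
is closed, the infimum of $\mu(ZN)$ over all $N$ is $\mu(Z)$. Hence $\mu(Z)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
For a pattern $\kappa$ and $\phi \in \ms{F}$, put
\[
U_{\kappa,\phi}=\{ \tau \in G_{\Q} \mid \text{$(P_{\phi}, \tau)$ has pattern $\kappa$} \}, \qquad
U_{\kappa}=\bigcup_{\phi \in \ms{F}} U_{\kappa,\phi}.
\]
Whether $\tau$ lies in $U_{\kappa,\phi}$ depends only on how it permutes the pairs $(\sigma, z)$ with $z$ a root of
$\sigma P_{\phi}$. There are at most $d$ such pairs, so $U_{\kappa,\phi}$ is a union of cosets of an open subgroup of
index at most $d!$. Fix $\epsilon>0$. By Lemma~\ref{boundary} and the inner regularity of $\mu$, there is a finite set
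$\ms{F}_0 \subset \ms{F}$ for which the closed set
\[
Z=\bigcup_{\kappa} \Big( \cl(U_{\kappa}) \setminus \bigcup_{\phi \in \ms{F}_0} U_{\kappa,\phi} \Big)
\]
has measure less than $\epsilon$. This set is stable under conjugation. Indeed, $s \in G_{\Q}$ acts on $I$ through
$\Sigma$, hence on patterns, and $sU_{\kappa,\phi}s^{-1}=U_{s\kappa,\phi}$.

Choose an open normal subgroup $N$ of $G_{\Q}$ with $\mu(ZN)<\epsilon$. By Chebotarev's theorem for $G_{\Q}/N$, the
primes having a Frobenius lift whose restriction to $\ol{\Q}$ lies in $Z$ form a set of upper density less than
$\epsilon$. Remove them from $\ms{P}$. Remove also the primes $\ell$ such that, for some $\phi \in \ms{F}_0$, either
$\phi$ is not good at $\ell$ or $\rho_{\ell}(\phi)$ does not reduce well. These are finite in number: if $a$ is a
listing of $P_{\phi}$, the non-zero differences $a_i/a_j-a_{i'}/a_{j'}$ are finitely many algebraic numbers, and so are
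$\ell$-adic units for all but finitely many $\ell$.

Let $\ell$ be a remaining prime. The elements $\rho_{\ell}(\phi)$ with $\phi$ good at $\ell$ are dense in
$\rho_{\ell}(\Gamma)$. Take such a $\phi$, a Frobenius lift $\tau$ and a pattern $\kappa$ of
$(\rho_{\ell}(\phi), \tau)$. The restriction of $\tau$ lies in $U_{\kappa}$ but not in $Z$, so it lies in
$U_{\kappa,\phi'}$ for some $\phi' \in \ms{F}_0$. Then $g=\rho_{\ell}(\phi')$ reduces well and $(g, \tau)$ has pattern
$\kappa$. Thus $\rho_{\ell}(\Gamma)$ is replete. Since $\epsilon$ was arbitrary, the proposition follows.
\end{proof}

\section{Bigness for compatible systems}

It remains to put the pieces together.

\begin{theorem}
\label{general}
Let $E$ be a number field and let $\rho_w : \Gamma \to \GL_n(E_w)$, for $w \in L$, be a compatible system of
representations of a group with Frobenii, with $L$ full. Suppose that every open subgroup of $\Gamma$ acts absolutely
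irreducibly in every $\rho_w$. Then for a density one set of primes $\ell$, the group
$\ol{\rho}_w(\Gamma) \subset \GL_n(k_w)$ is big for all $w \mid \ell$.
\end{theorem}

\begin{proof}
By Proposition~\ref{density}, $\Delta=\rho_{\ell}(\Gamma)$ is replete for a density one set of $\ell$. Each
$V_{\sigma}$ is an extension of scalars of some $\rho_w$, so it is irreducible under every open subgroup of $\Delta$.
Proposition~\ref{local} therefore applies to all but finitely many of these $\ell$. The reductions are then irreducible,
so they agree with their semi-simplifications.
\end{proof}

Theorem~\ref{mainthm} is the case $\Gamma=G_F$ and $E=\Q$. When $E/\Q$ is Galois, keeping only the primes that split
completely in $E$ leaves a set of density $1/[E:\Q]$, and gives \cite[Thm.~8.1]{SW}.

\end{document}
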